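\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Ollivier curvature and Lipschitz envelopes]{Ollivier curvature and Lipschitz envelopes: A short proof of the heat semigroup characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"unch and Wojciechowski showed that a locally finite weighted graph has Ollivier curvature at least $K$ exactly when its heat semigroup multiplies Lipschitz constants by at most $e^{-Kt}$. We give a short proof of their theorem in its full generality. The curvature bound makes the Lipschitz envelope of a non-negative solution to the heat equation a supersolution, so the minimal solution must coincide with its envelope. No cutoff semigroup and no coupling is needed, and non-explosion follows by taking a constant initial value.
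\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature of a manifold can be read off from the way the heat flow acts on Lipschitz functions, as von Renesse and Sturm showed in \cite{RS05}. The counterpart for graphs uses the curvature of Ollivier \cite{Oll09}, in the version of Lin, Lu and Yau \cite{LLY11}. It is the following theorem of M\"unch and Wojciechowski (see \cite[Theorem~3.8]{MW19}, and Section~\ref{sec:setup} for the notation).

\begin{theorem}[Ollivier curvature and gradient estimates]\label{thm:main}
For a connected, locally finite graph $G=(V,w,m)$ and $K\in\IR$, these conditions are equivalent:
\begin{enumerate}[(1)]
\item $Ric(G)\geq K$.
\item $\|\nabla P_tf\|_\infty\leq e^{-Kt}\|\nabla f\|_\infty$ whenever $f\in C_c(V)$ and $t>0$.
\item $\|\nabla P_tf\|_\infty\leq e^{-Kt}\|\nabla f\|_\infty$ whenever $f\in \ell_\infty(V)$ and $t>0$.
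\item $G$ is stochastically complete, and $W(p_t^x,p_t^y)\leq e^{-Kt}d(x,y)$ whenever $x,y\in V$ and $t>0$.
\end{enumerate}
\end{theorem}

The difficulty lies in $(1)\Rightarrow(3)$, because the vertex degree may be unbounded and stochastic completeness is not assumed. One would like to apply the maximum principle to the gradient of $P_tf$, but on an infinite graph the gradient need not have a maximum. Solutions with Dirichlet conditions outside a finite set are free of this problem, but they violate the estimate, already for constant $f$.

Our proof does not estimate the gradient of any approximation. For bounded $f\geq0$ with Lipschitz constant at most $L$, we consider the Lipschitz envelope
\[
v_t(y)=\min_{x\in V}\big(P_tf(x)+e^{-Kt}L\,d(x,y)\big).
\]
By construction, $v_t$ has the desired Lipschitz constant and $0\leq v_t\leq P_tf$. The curvature bound makes $v_t$ a supersolution to the heat equation. Hence it lies above all Dirichlet solutions, and so above their limit $P_tf$. Thus $P_tf=v_t$. Lemma~\ref{lem:envelope} and Proposition~\ref{pro:decay} make this precise.

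\subsection{Discussion and comparison to earlier proofs}

We know of three earlier routes to Theorem~\ref{thm:main}.

The first is the perpetual cutoff method of \cite[Section~3]{MW19}. It constructs a non-linear semigroup as an infimum over partitions of the time interval, establishes nine properties of it, proves a gradient estimate for it using one-sided upper and lower derivatives, and then removes the cutoff. The second, in \cite[Section~5]{MW19}, identifies the curvature with that of Veysseire by means of non-explosion and a moment bound for the heat kernel, and then invokes his contraction theorem \cite[Theorem~9]{Vey12}.

The third is the coupling method, see Chen \cite{Che04} and, for Ollivier curvature, Cheng, Li and Wu \cite[Section~2]{CLW19} and M\"unch \cite[Section~2]{Mun23}. Its final step is short, but it needs preparation. One assembles optimal transport plans into a generator on $V\times V$, constructs the associated process or semigroup, and shows that its marginals are given by $P_t$. The last point requires stochastic completeness, which is a standing assumption in \cite{CLW19} and is quoted from \cite{MW19} in \cite{Mun23}. To obtain all of Theorem~\ref{thm:main} in this way, one must therefore prove non-explosion first, for instance by Laplacian comparison and Khas'minskii's criterion.

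The proof below consists of one application of the maximum principle on a finite set. It uses no non-linear or coupled semigroup, no transport plans or Kantorovich duality, and no criterion for non-explosion. The only result we quote is the construction of $P_t$ by exhaustion, which holds on every graph and does not involve curvature.

The ingredients have a history. The envelope is the formula behind McShane's extension theorem \cite{McS34}. That inf-convolutions preserve supersolutions is a standard device for viscosity solutions, as is the related doubling of variables \cite{CIL92}; for gradient estimates by the latter technique, see \cite{AC13}. Under lower Ricci bounds in the continuous setting, inf-convolutions are related to the heat flow in \cite{Kuw10,BGL12} and to Laplacian bounds in \cite[Section~4]{MS21}. On graphs, extremal Lipschitz extensions were combined with Ollivier curvature by Jost, M\"unch and Rose \cite{JMR19} and by Hua and M\"unch \cite[Section~3]{HM21}. Our Lemma~\ref{lem:envelope} is a variant of the Laplacian bound for such extensions used in \cite{HM21}. What seems to be new is to combine the envelope with the minimality of $P_t$, which deals with the unbounded degree and the possibility of explosion at once.

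The paper has two further sections. In Section~\ref{sec:curvature}, we give a direct proof of the limit-free curvature formula of \cite{MW19}, so that we rely on no result of that paper. In Section~\ref{sec:gradient}, we study Lipschitz envelopes and prove Theorem~\ref{thm:main}.

\subsection{Setup and notation}\label{sec:setup}

We work in the setting of \cite{MW19}. A \emph{graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric weight $w:V^2\to[0,\infty)$ vanishing on the diagonal, and a measure $m:V\to(0,\infty)$. Vertices $x,y$ are neighbors if $w(x,y)>0$. All graphs are connected and locally finite, so the balls $B_r(x)$ of the combinatorial distance $d$ are finite. The \emph{Laplacian} and the \emph{degree} are
\[
\Delta f(x):=\frac1{m(x)}\sum_{y}w(x,y)\big(f(y)-f(x)\big),\qquad
\Deg(x):=\frac1{m(x)}\sum_y w(x,y).
\]
In particular, $\Delta f(x)\leq0$ if $f$ has a maximum at $x$.

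We write $\ell_\infty(V)$ for the bounded and $C_c(V)$ for the finitely supported real functions on $V$. For $x\neq y$, put
\[
\nabla_{xy}f:=\frac{f(x)-f(y)}{d(x,y)},\qquad
\|\nabla f\|_\infty:=\sup_{x\neq y}|\nabla_{xy}f|,
\]
and let $Lip(L):=\{f:\|\nabla f\|_\infty\leq L\}$. The \emph{Wasserstein distance} of two probability measures on $V$ is
\[
W(\mu,\nu):=\sup_{f\in Lip(1)\cap\ell_\infty(V)}\sum_z f(z)\big(\mu(z)-\nu(z)\big).
\]
If both measures have finite support, truncation shows that unbounded $f\in Lip(1)$ may be admitted as well.

For small $\eps>0$, let $m_x^\eps$ be the probability measure with mass $1-\eps\Deg(x)$ at $x$ and mass $\eps w(x,z)/m(x)$ at $z\neq x$. The integral of $f$ against $m_x^\eps$ is $f(x)+\eps\Delta f(x)$. The \emph{Ollivier curvature} of $x\neq y$ is
\begin{equation}\label{eq:kappa}
\kappa(x,y):=\lim_{\eps\to0^+}\frac1\eps\left(1-\frac{W(m_x^\eps,m_y^\eps)}{d(x,y)}\right),
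\end{equation}
and $Ric(G)\geq K$ means that $\kappa(x,y)\geq K$ for all $x\neq y$.

For $0\leq f\in\ell_\infty(V)$, the \emph{heat semigroup} $P_tf$ is the minimal non-negative solution to $\partial_tu_t=\Delta u_t$, $t\geq0$, with $u_0=f$. We recall its standard construction (see \cite[Section~2.4]{Woj20} or \cite{KL12}). For finite $\Omega\subseteq V$, let $P_t^\Omega f$ vanish outside $\Omega$ and solve the heat equation on $\Omega$ with initial value $f$. This is a finite linear system of ordinary differential equations. Then
\begin{equation}\label{eq:exhaustion}
P_t^\Omega f\to P_tf\quad\text{pointwise}
\end{equation}
as $\Omega$ runs through growing balls around a fixed vertex. Moreover, $P_tf(x)=\sum_zf(z)p_t^x(z)$, where the \emph{heat kernel} $p_t^x(z)=P_t1_z(x)=\frac{m(z)}{m(x)}P_t1_x(z)$ is non-negative with total mass at most one. This formula extends $P_t$ linearly to $\ell_\infty(V)$. The graph is \emph{stochastically complete} if $P_t\mathbf1=\mathbf1$ for all $t>0$, that is, if every $p_t^x$ is a probability measure.

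\section{Ollivier curvature without the limit}\label{sec:curvature}

The following formula is \cite[Theorem~2.1]{MW19}. We replace the compactness argument given there by an explicit improvement of the test function, which also shows that the limit \eqref{eq:kappa} exists. The range of $\eps$ that we use appears, via transport plans, in \cite[Section~2.2]{CLW19} and \cite[Section~2.1]{HM21}.

\begin{proposition}[Limit-free formula]\label{pro:formula}
For distinct vertices $x,y$ of a graph,
\[
\kappa(x,y)=\inf\{\nabla_{xy}\Delta f: f\in Lip(1),\ \nabla_{yx}f=1\}.
\]
The infimum is unchanged if we also require $f\in C_c(V)$.
\end{proposition}

\begin{proof}
Let $0<\eps\leq1/(\Deg(x)+\Deg(y))$. Then $W(m_x^\eps,m_y^\eps)$ is the supremum over $f\in Lip(1)$ of
\[
I(f):=\sum_zf(z)\big(m_y^\eps(z)-m_x^\eps(z)\big)
=d(x,y)\big(\nabla_{yx}f-\eps\nabla_{xy}\Delta f\big).
\]
Given $f\in Lip(1)$, put $\delta:=d(x,y)-f(y)+f(x)\geq0$ and
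\[
g:=\max\{f,\ f(y)+\delta-d(y,\cdot)\}\in Lip(1).
\]
The difference $g-f$ takes values in $[0,\delta]$, vanishes at $x$ and equals $\delta$ at $y$. Hence $\nabla_{yx}g=1$ and
\[
I(g)-I(f)\geq\delta\,m_y^\eps(y)-\delta\big(1-m_x^\eps(x)\big)
=\delta\big(1-\eps\Deg(y)-\eps\Deg(x)\big)\geq0.
\]
So the supremum may be restricted to functions with $\nabla_{yx}f=1$. Therefore, the expression under the limit in \eqref{eq:kappa} equals the asserted infimum for every such $\eps$.

For the last claim, note that $\nabla_{yx}f$ and $\nabla_{xy}\Delta f$ depend only on the values of $f$ on the finite set $A:=B_1(x)\cup B_1(y)$. After adding a constant, we have $f\geq0$ on $A$. Then $\max_{a\in A}(f(a)-d(a,\cdot))_+$ belongs to $Lip(1)\cap C_c(V)$ and agrees with $f$ on $A$.
\end{proof}

\section{Gradient estimates via Lipschitz envelopes}\label{sec:gradient}

We first bound the Laplacian of an envelope in terms of the curvature. We then compare the envelope of $P_tf$ with the Dirichlet solutions and deduce the theorem.

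\subsection{Envelopes and Ricci curvature}

\begin{defn}[Lipschitz envelope]
For $u:V\to[0,\infty)$ and $L>0$, let
\[
E_Lu(y):=\min_{x\in V}\big(u(x)+L\,d(x,y)\big).
\]
\end{defn}

Comparing with $x=y$, we see that only the finitely many $x$ with $d(x,y)\leq u(y)/L$ matter, so the minimum exists. Clearly $0\leq E_Lu\leq u$, and $E_Lu=u$ if $u\in Lip(L)$. As a minimum of functions in $Lip(L)$, the envelope belongs to $Lip(L)$.

\begin{lemma}[Laplacian of the envelope]\label{lem:envelope}
Suppose that $Ric(G)\geq K$, and let $v:=E_Lu$ with $u\geq0$ and $L>0$. If $x$ attains the minimum defining $v(y)$, then
\[
\Delta v(y)\leq\Delta u(x)-KL\,d(x,y).
\]
\end{lemma}

\begin{proof}
Since $v\in Lip(L)$ and $v\leq u$,
\[
v(y)\leq v(x)+L\,d(x,y)\leq u(x)+L\,d(x,y)=v(y),
\]
so both inequalities are equalities. By the first equality, Proposition~\ref{pro:formula} applies to $v/L$ if $x\neq y$ and gives
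\[
\Delta v(y)\leq\Delta v(x)-KL\,d(x,y).
\]
For $x=y$ this is trivial. By the second equality, $v-u$ has a maximum at $x$, whence $\Delta v(x)\leq\Delta u(x)$.
\end{proof}

\subsection{Envelopes and the heat equation}

\begin{proposition}[Lipschitz decay]\label{pro:decay}
Suppose that $Ric(G)\geq K$. If $L>0$ and $f\in Lip(L)$ is non-negative and bounded, then $P_tf\in Lip(e^{-Kt}L)$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Put $u_t:=P_tf$, $L_t:=e^{-Kt}L$ and $v_t:=E_{L_t}u_t$. We claim that
\[
h_t:=P_t^\Omega f\leq v_t
\]
for every finite $\Omega\subseteq V$. Given the claim, \eqref{eq:exhaustion} yields $u_t\leq v_t$, and so $u_t=v_t\in Lip(L_t)$.

If the claim fails, there are $T,\eps>0$ such that
\[
F_t(z):=h_t(z)-v_t(z)-\eps t
\]
is positive somewhere on $[0,T]\times V$. On $[0,T]$, the minimum defining $v_t(z)$ may be taken over the finite ball around $z$ of radius $e^{|K|T}\|f\|_\infty/L$, so $F$ is continuous in $t$. Furthermore, $F\leq0$ outside $\Omega$ because $v_t\geq0$, and $F_0\leq0$ because $v_0=f$. Hence $F$ attains its maximum over $[0,T]\times V$ at some $(s,y)$ with $s>0$ and $y\in\Omega$.

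Let $x$ attain the minimum defining $v_s(y)$. The differentiable function
\[
t\mapsto h_t(y)-u_t(x)-L_t\,d(x,y)-\eps t
\]
is at most $F_t(y)$, with equality at $t=s$. So it is maximal on $[0,T]$ at $s>0$, and its derivative there is non-negative. Using this, then Lemma~\ref{lem:envelope}, and finally the maximality of $F_s$ at $y$, we get
\[
\eps\leq\Delta h_s(y)-\Delta u_s(x)+KL_s\,d(x,y)
\leq\Delta h_s(y)-\Delta v_s(y)=\Delta F_s(y)\leq0.
\]
This contradiction proves the claim.
\end{proof}

\begin{rem}
Outside $\Omega$, the comparison only requires $v_t\geq0$. This is why we need to know nothing about the growth of the degree or the loss of heat at infinity.
\end{rem}

\subsection{Characterization of lower curvature bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P_t\mathbf1$ is constant on $V$ for each $t$, then $\partial_tP_t\mathbf1=\Delta P_t\mathbf1=0$. Thus,
\begin{equation}\label{eq:complete}
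\|\nabla P_t\mathbf1\|_\infty=0\ \text{ for all }t>0
\quad\Longrightarrow\quad P_t\mathbf1=\mathbf1\ \text{ for all }t>0.
\end{equation}

$(1)\Rightarrow(3)$. Apply Proposition~\ref{pro:decay} to $\mathbf1$ and let $L\to0$. By \eqref{eq:complete}, we obtain $P_t\mathbf1=\mathbf1$. So adding a constant to $f\in\ell_\infty(V)$ changes neither side of (3), and we may assume that $f\geq0$. Now apply Proposition~\ref{pro:decay} to $f$ and let $L$ decrease to $\|\nabla f\|_\infty$.

$(3)\Rightarrow(2)$. This holds because $C_c(V)\subseteq\ell_\infty(V)$.

$(2)\Rightarrow(1)$. Here and in the next step we argue as in \cite{MW19}. Let $x\neq y$ and let $f\in Lip(1)\cap C_c(V)$ satisfy $\nabla_{yx}f=1$. Then $\nabla_{yx}P_tf\leq e^{-Kt}$ for $t\geq0$, with equality at $t=0$. Differentiating at $t=0$ gives $\nabla_{yx}\Delta f\leq-K$, that is, $\nabla_{xy}\Delta f\geq K$. By Proposition~\ref{pro:formula}, $\kappa(x,y)\geq K$.

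$(3)\Leftrightarrow(4)$. Under either condition $G$ is stochastically complete, in the case of (3) by \eqref{eq:complete}. So the heat kernels are probability measures, and the definition of $W$ reads
\[
W(p_t^x,p_t^y)=\sup_{f\in Lip(1)\cap\ell_\infty(V)}\big(P_tf(x)-P_tf(y)\big).
\]
The inequality in (4) therefore says that $P_t$ maps $Lip(1)\cap\ell_\infty(V)$ into $Lip(e^{-Kt})$. By scaling, this is (3).
\end{proof}

\end{document}
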